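\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eb}{\bar e}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Existence of domain wall skyrmions in planar ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A domain wall skyrmion is a soliton of degree $\pm1$ trapped on an infinite domain wall. So far these objects have been described by approximations and by numerical simulation. We prove that they exist as entire solutions of the two-dimensional Landau--Lifshitz equation with easy-axis anisotropy, in two standard models. For a ferromagnet in a transverse field, the result covers every positive field at which there is a wall. For a chiral magnet, it covers Dzyaloshinskii--Moriya strengths up to slightly more than half of the critical value. The solutions minimize a renormalized energy among all maps of nonzero degree, with no symmetry assumed, and they converge exponentially to the straight wall. In the chiral case we also show that the sine-Gordon prediction for their energy is correct to leading order.
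\end{abstract}

\noindent\textbf{Keywords:} domain wall skyrmion, Bloch line, Dzyaloshinskii--Moriya interaction, concentration-compactness

\noindent\textbf{Mathematics Subject Classification:} 35B08, 35C08, 58E15, 82D40

\section{Introduction}

\subsection{Background}

The magnetization of a thin ferromagnetic film is modelled by a map $m=(m_\perp,m_3):\R^2\to\Sp$, where $m_\perp=(m_1,m_2)$; see \cite{HS,MS}. We consider the energy density
\begin{equation}\label{e}
e(m)=\frac12|\nabla m|^2+2\kappa\, m_\perp\cdot\nabla m_3+V(m),\qquad V(m)=\frac12\big((m_1-h)^2+m_2^2\big).
\end{equation}
The second term is the Dzyaloshinskii--Moriya interaction. The potential combines an easy-axis anisotropy with a transverse field $h$. Critical points solve the static Landau--Lifshitz equation
\begin{equation}\label{EL}
-\Delta m=|\nabla m|^2m-f+(f\cdot m)m,\qquad
f=\big(2\kappa\nabla m_3+m_\perp-h\bi,\ -2\kappa\dv m_\perp\big),
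\end{equation}
where $\bi=(1,0)$.

Let $0\le h<1$ and $\mu=\sqrt{1-h^2}$. The two zeros $a_\pm=(h,0,\mp\mu)$ of $V$ are joined by the straight domain wall
\begin{equation}\label{wall}
n(x)=(\sin\theta_0(x),0,\cos\theta_0(x)),\qquad \theta_0'=\sin\theta_0-h,\qquad \theta_0(0)=\frac\pi2 ,
\end{equation}
which solves \eqref{EL}. We denote its energy per unit length by $\sigma=\int_\R e(n)\,dx$. When $h=0$ we have $\sigma=2-\pi\kappa$, and the ferromagnetic phase is the interval $\kappa<2/\pi$.

Solutions which tend to a single vacuum are now well understood. For $\kappa=0$ they are ruled out by Derrick's scaling argument \cite{De}. For chiral magnets, minimizers of unit degree were constructed in \cite{Me,BMS}, and minimizers of higher degree on bounded domains in \cite{MSS}. Uniqueness and radial symmetry of the unit skyrmion were recently proved in \cite{DMSS} for $h=0$ and all $0<\kappa<2/\pi$; see \cite{Li} for a perpendicular field. The wall \eqref{wall} itself is analyzed in \cite{MS}.

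This paper concerns a soliton of a different kind, in which the in-plane magnetization makes one full turn along the wall. It was found by Nitta \cite{Ni} for $\kappa=0$ and $h>0$, as a sine-Gordon kink of the effective theory on the wall, and it was computed numerically in \cite{KN}; see also \cite{JS}. Cheng et al.\ \cite{Ch} predicted it in chiral magnets, where it takes the place of the vertical Bloch line. Further studies, and references to experiments, can be found in \cite{Ku,RN,ARN}. The theoretical results of these works rest on a collective coordinate ansatz or on numerics. To our knowledge, the existence of a corresponding solution of \eqref{EL} has not been proved for any value of the parameters.

To be precise, write points of $\R^2$ as $z=(x,y)$ and let $J(m)=m\cdot(\partial_xm\times\partial_ym)$. We call a smooth solution $m$ of \eqref{EL} a \emph{domain wall skyrmion} if
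\begin{gather}
m(x,y)\to a_\pm\quad\text{as }x\to\pm\infty,\text{ locally uniformly in }y,\label{D1}\\
\sup_{x\in\R}|m(x,y)-n(x-X_\pm)|\le Ce^{-c|y|}\quad\text{for }\pm y\ge0,\label{D2}\\
J(m)\in L^1(\R^2),\qquad \frac1{4\pi}\int_{\R^2}J(m)\in\{1,-1\},\label{D3}
\end{gather}
for some $X_\pm\in\R$ and $C,c>0$. Throughout the paper we are in one of the two cases
\[
\text{(C)}\quad h=0,\ \ 0<\kappa\le\tfrac13;\qquad\qquad \text{(F)}\quad \kappa=0,\ \ 0<h<1.
\]

Such a solution has infinite energy, so we renormalize. Let $s=|m_\perp|=\sqrt{1-m_3^2}$, and let $\Psi\in C^1([-1,1])$ be a primitive of
\[
\psi(m_3)=1-2\kappa s\quad\text{in case (C)},\qquad \psi(m_3)=\Big(1-\frac hs\Big)_+\quad\text{in case (F)}.
\]
The density $\eb(m)=e(m)+\partial_x\Psi(m_3)$ is nonnegative (Lemma \ref{Lfac}). We set
\[
\cE[m]=\int_{\R^2}\eb(m),\qquad \cA=\{m\in H^1_{\rm loc}(\R^2;\Sp)\mid \cE[m]<\infty\}.
\]
One computes $\Psi(\mu)-\Psi(-\mu)=\sigma$, where $\sigma=2\mu-2h\arcsin\mu$ in case (F). Hence, for maps satisfying \eqref{D1}, $\cE$ is the physical excess over the straight wall:
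\begin{equation}\label{excess}
\int_\R\eb(m)\,dx=\int_\R e(m)\,dx-\sigma\qquad\text{on horizontal lines}.
\end{equation}
Let $\Gamma=\{m\in\Sp\mid m_2=0,\ m_1\ge h\}$ be the closed arc traced by the wall. Every $m\in\cA$ has a degree $Q[m]\in\Z$, which counts how many times it covers $\Sp\setminus\Gamma$ (Lemma \ref{Ldeg}). We study
\begin{equation}\label{I}
I=\inf\{\cE[m]\mid m\in\cA,\ Q[m]\ne0\}.
\end{equation}

\subsection{Main results}

We begin with the chiral magnet.

\begin{thm}\label{TA}
Let $h=0$ and $0<\kappa\le\frac13$.
\begin{itemize}
\item (Existence) The infimum \eqref{I} is attained, both in degree $1$ and in degree $-1$. Every minimizer is a domain wall skyrmion.
\item (Stability) Let $m$ be a minimizer. If $m'\in H^1_{\rm loc}(\R^2;\Sp)$ equals $m$ outside a bounded set and $\|m'-m\|_{L^\infty}<2$, then $\int_{\R^2}(e(m')-e(m))\ge0$.
\item (Energy) With $\lambda=\pi\kappa/2$, we have $16\sqrt\lambda\,(1-\lambda)\le I\le16\sqrt\lambda$.
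\end{itemize}
\end{thm}

In the second model there is no skyrmion away from the wall, and the result holds for all parameters.

\begin{thm}\label{TB}
Let $\kappa=0$ and $0<h<1$. Then the existence and stability statements of Theorem \ref{TA} hold, and
\[
\frac{16\sqrt h}{1+h}\le I<\min\{4\pi,\ 8\pi\sqrt h\}.
\]
\end{thm}

\begin{remark}
For $h\ge1$ the potential has a single minimum and there is no wall. The value $16\sqrt\lambda$ in Theorem \ref{TA} is the energy of the sine-Gordon kink in the effective model of \cite{Ch} without the demagnetizing term.
\end{remark}

\begin{remark}
Theorem \ref{TA} does not settle the range $\frac13<\kappa<\frac2\pi$, in which solutions are also seen numerically \cite{ARN}. The energy of an isolated skyrmion tends to zero as $\kappa\to2/\pi$ \cite{KMV}. We therefore do not expect domain wall skyrmions to be global minimizers near that value. We make no claim about uniqueness or symmetry.
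\end{remark}

\subsection{Difficulties and ideas of the proof}

\subsubsection*{Construction of solutions}
A minimizing sequence can lose its degree in three ways. The soliton may collapse to a point, it may split into distant pieces, or it may leave the wall. In addition, the wall can drift at arbitrarily small cost, so that \eqref{D2} does not survive weak limits.

For this reason we impose no condition at infinity in \eqref{I}. The density $\eb$ is a Bogomol'nyi square plus a potential which vanishes only on $\Gamma$. It therefore controls the Jacobian wherever $m$ stays away from $\Gamma$, and this suffices to define the degree. The class $\{Q\ne0\}$ is not affected by splitting, since one of the pieces stays in it. Collapse is excluded by the strict inequality $I<4\pi$. A topological lower bound then shows that $|Q|=1$.

\subsubsection*{Shape analysis}
A minimizer might contain no wall at all. We show that in that case its energy is at least an explicit constant $L\le4\pi$, and we check that $I<L$. This is the main source of the restriction $\kappa\le\frac13$. Exponential convergence follows by comparing the minimizer with maps that are straight beyond a given height.

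\subsubsection*{Comparison with related results}
Entire solutions which join two \emph{different} one-dimensional transitions are known for Allen--Cahn systems \cite{ABG,Sc}. Here the same wall appears at both ends. Only the degree distinguishes the solution from the wall, and the degree is not weakly continuous.

The use of a strict energy inequality against bubbling, and the insertion of a small bubble to obtain it, are due to Brezis and Coron \cite{BC}. For concentration-compactness arguments for planar skyrmions see \cite{LY,Me}. Our test map in case (C) is the ansatz of \cite{Ch,ARN}. Our lower bounds use null Lagrangians of the form $\omega(m)J(m)+\dv H(m)$, a class which is used in \cite{DMSS} to calibrate the isolated skyrmion.

\subsection{Notation and organization of the paper}
Positive constants $C,c$ may depend on $\kappa$, $h$ and the minimizer under discussion. On $\Sp$ we use the coordinates $m=(s\nu,\cos\theta)$, with $s=\sin\theta$, $\nu=(\cos\varphi,\sin\varphi)$ and $0\le\varphi<2\pi$. We write $p=\nabla\theta$ and $q=s\nabla\varphi$ for the components of $\nabla m$ in the corresponding orthonormal frame; at the poles any positively oriented frame may be used. With $p\times q=p_1q_2-p_2q_1$,
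\[
|\nabla m|^2=|p|^2+|q|^2,\qquad \nabla m_3=-sp,\qquad J(m)=p\times q .
\]

Section \ref{S2} constructs the minimizers, and Section \ref{S3} determines their behavior at infinity. Section \ref{S4} gives the lower bound in Theorem \ref{TA} and completes the proofs. The Appendix contains the regularity argument and a one-dimensional estimate.

\section{Existence: minimization in nonzero degree}\label{S2}

\subsection{Factorization and degree}

Define
\[
v(m)=\psi(m_3)\bi+2\kappa m_\perp\in\R^2,\qquad \tau(m)=(0,0,1)-m_3m\in\R^3 .
\]
Both are Lipschitz on $\Sp$, with $|v|\le1$ and $|\tau|=s$.

\begin{lem}\label{Lfac}
We have
\begin{equation}\label{fac}
\eb(m)=\frac12|\nabla m|^2+v\cdot\nabla m_3+V=\frac12\sum_{j=1}^2|\partial_jm+v_j\tau|^2+U(m),
\end{equation}
where $U=V-\frac12s^2|v|^2$ is given by
\begin{equation}\label{U}
U=2\kappa s^2(1-2\kappa s)(s-m_1)\ \text{ in case (C)},\qquad U=\tfrac12(h-s)_+^2+h(s-m_1)\ \text{ in case (F)}.
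\end{equation}
Moreover $U>0$ outside $\Gamma$, and $U\le C\dist(\cdot,\Gamma)^2$. A $C^1$ map has $\eb\equiv0$ if and only if it is one of the constants $a_\pm$ or a translate of $n$.
\end{lem}

\begin{proof}
Since $\partial_jm\cdot\tau=\partial_jm_3$, \eqref{fac} follows by expanding the square. Formula \eqref{U} follows from $1-|v|^2=4\kappa(1-2\kappa s)(s-m_1)$ in case (C), and from $V=\frac12(s-h)^2+h(s-m_1)$ in case (F).

The quadratic upper bound only has to be checked near $\Gamma$. We use $(s-m_1)(s+m_1)=m_2^2$. In case (C) this gives $U\le m_2^2$ if $m_1\ge0$, while $U\le2s^2\le2\dist(m,\Gamma)^2$ if $m_1<0$. In case (F) we have $s+m_1\ge h$ near $\Gamma$, and $(h-s)_+\le\dist(m,\Gamma)$.

Finally, $\eb\equiv0$ means that $m$ takes values in $\Gamma$, with $\partial_y\theta=0$ and $\partial_x\theta=\sin\theta-h$.
\end{proof}

It follows from \eqref{fac} that
\begin{equation}\label{grad}
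|\nabla m|^2\le4\eb+2,\qquad\text{and}\qquad |\nabla m|^2\le C_\delta\,\eb\ \ \text{ where }\dist(m,\Gamma)\ge\delta>0 .
\end{equation}

\begin{lem}\label{Ldeg}
For every $m\in\cA$ there is an integer $Q[m]$ such that
\begin{equation}\label{deg}
\int_{\R^2}\omega(m)J(m)=Q[m]\int_{\Sp}\omega\qquad\text{for all }\omega\in C_c(\Sp\setminus\Gamma).
\end{equation}
Moreover, let $D\Subset\Sp\setminus\Gamma$ be a smooth open disc, and let $\omega\in C_c(D)$ have integral $1$. If the trace of $m$ on the boundary of a square $S$ avoids $\overline D$, then $\int_S\omega(m)J(m)\in\Z$.
\end{lem}

\begin{proof}
Choose a smooth map $\Pi:\Sp\to\Sp$ which sends $\Sp\setminus D$ to a point, and which is an orientation preserving diffeomorphism from $D$ onto the complement of that point. By \eqref{grad}, $\tilde m=\Pi\circ m$ has finite Dirichlet energy, so it can be regarded as an element of $H^1(\Sp;\Sp)$. Smooth maps are dense in this space \cite{SU}. Hence there is $d\in\Z$ with $\int\eta(\tilde m)J(\tilde m)=d\int\eta$ for every continuous $\eta$.

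Changing variables by $\Pi$ gives \eqref{deg} for $\omega\in C_c(D)$, with $Q=d$. Every compact subset of $\Sp\setminus\Gamma$ lies in such a disc, so $d$ does not depend on $D$. For the last statement, apply the same argument to $\tilde m|_S$ extended by a constant.
\end{proof}

\begin{lem}[Topological bounds]\label{Llow}
Let $K=\int_{\Sp}\sqrt{U/V}$ and $L=\int_{\Sp}\sqrt{1-4\kappa^2s^2}\le4\pi$. For $m\in\cA$,
\[
\cE[m]\ge K\,|Q[m]|,\qquad \int_{\R^2}e(m)\ge L\,|Q[m]| .
\]
Furthermore $K\ge4\pi\sqrt{2\kappa(1-2\kappa)}$ in case (C), and $K\ge16\sqrt h/(1+h)$ in case (F).
\end{lem}

\begin{proof}
By Young's inequality,
\begin{equation}\label{epos}
e(m)\ge(1-2\kappa)\Big(\frac12|\nabla m|^2+V\Big)\ge0 .
\end{equation}
Suppose that $V>0$ and that $b\in\R^2$ satisfies $\beta:=s^2|b|^2/(2V)\le1$. Then $|b\cdot\nabla m_3|\le V+\frac\beta2|p|^2$, so
\[
\frac12|\nabla m|^2+b\cdot\nabla m_3+V\ge\frac{1-\beta}2|p|^2+\frac12|q|^2\ge\sqrt{1-\beta}\,|J(m)| .
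\]
Take $b=v$ and $b=2\kappa m_\perp$ in turn, and use \eqref{deg} with nonnegative $\omega$ increasing to $\sqrt{1-\beta}$. This proves the two inequalities.

In case (C),
\[
\frac UV=8\kappa s(1-2\kappa s)\sin^2\frac\varphi2\ge8\kappa(1-2\kappa)s^2\sin^2\frac\varphi2 .
\]
In case (F), $U=V$ for $s\le h$, while for $h\le s\le1$,
\[
\frac UV=\frac{4hs\sin^2\frac\varphi2}{(s-h)^2+4hs\sin^2\frac\varphi2}\ge\frac{4hs}{(s+h)^2}\sin^2\frac\varphi2\ge\frac{4h}{(1+h)^2}\sin^2\frac\varphi2 .
\]
Integration of the square roots gives the bounds on $K$.
\end{proof}

\subsection{Estimates of the infimum}

We use the map
\[
M(\xi,\phi)=\frac{(h\cosh\xi+\cos\phi,\ \mu\sin\phi,\ -\mu\sinh\xi)}{\cosh\xi+h\cos\phi}.
\]
It is the Mercator parametrization followed by a M\"obius transformation. It maps $\R\times(0,2\pi)$ conformally and bijectively onto $\Sp\setminus\Gamma$, with conformal factor $\rho=\mu/(\cosh\xi+h\cos\phi)$. We have
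\[
n(x)=M(\mu x,0),\qquad 2V(M)=\rho^2(\mu^2+h^2\sin^2\phi).
\]

\begin{lem}\label{LupC}
In case (C), $I\le16\sqrt\lambda$ and $I<\min\{L,2K\}$.
\end{lem}

\begin{proof}
For $m=M(x-X(y),\phi(y))$, integration in $x$ gives
\[
\int_\R e(m)\,dx-\sigma=X'^2+\phi'^2+2\lambda(1-\cos\phi+X'\sin\phi).
\]
Choose $X'=-\lambda\sin\phi$. The right side becomes $\phi'^2+W(\phi)^2$, where
\[
W(\phi)=2\sqrt\lambda\,\sin\tfrac\phi2\,\sqrt{1-\lambda\cos^2\tfrac\phi2}.
\]
Let $\phi'=W(\phi)$ and $\phi(0)=\pi$. Then $m$ is a diffeomorphism onto $\Sp\setminus\Gamma$, so $|Q[m]|=1$. By \eqref{excess},
\[
I\le2\int_0^{2\pi}W\,d\phi=16\sqrt\lambda\int_0^1\sqrt{1-\lambda t^2}\,dt=8\Big(\sqrt{\lambda(1-\lambda)}+\arcsin\sqrt\lambda\Big).
\]
In particular $I\le16\sqrt\lambda=8\sqrt{2\pi\kappa}<8\pi\sqrt{2\kappa/3}\le2K$, since $\pi>3$.

The last expression in the display has derivative $8\sqrt{(1-\lambda)/\lambda}$, so it is concave in $\lambda$. Its tangent at $\lambda=\frac12$ gives
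\[
I\le2\pi+8\lambda=2\pi(1+2\kappa)\le\frac{10\pi}3 .
\]
On the other hand $L$ decreases with $\kappa$, and therefore
\[
L\ge2\pi\int_{-1}^1\sqrt{\tfrac59+\tfrac49t^2}\,dt=2\pi\Big(1+\frac5{12}\log5\Big)>\frac{10\pi}3,
\]
because $\log5>\frac85$.
\end{proof}

\begin{lem}\label{LupF}
In case (F), $I<\min\{4\pi,8\pi\sqrt h\}$. In particular $I<\min\{L,2K\}$.
\end{lem}

\begin{proof}
\textit{Step 1.} We show that $I<4\pi$. Identify $z$ with $x+iy$, and use the stereographic coordinate $w=(-m_3+im_2)/(1+m_1)$. With $\varrho=(1+|w|^2)^{-2}=(1+m_1)^2/4$,
\[
\frac12|\nabla m|^2=\hat J+8\varrho\,|\bar\partial w|^2,\qquad \hat J=4\varrho\,(|\partial w|^2-|\bar\partial w|^2).
\]
Here $\hat J$ equals $J(m)$ up to a fixed sign. The wall corresponds to a real function $w_0(x)$ with $w_0(0)=0$ and $w_0'(0)=(1-h)/2$.

Let $0\le\zeta\le1$ be smooth and supported in $B_\delta$, with $\zeta=1$ on $B_{\delta/2}$ and $|\nabla\zeta|\le C/\delta$. Define a smooth map $m$ by
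\[
w=w_0+\delta^3\,\frac{\zeta}{z}.
\]
It agrees with $n$ outside $B_\delta$. The point $w=\infty$ lies outside $\Gamma$. Its only preimage is $z=0$, near which $1/w=z/(\delta^3+zw_0)$. Thus $|Q[m]|=1$ and $\int_{B_\delta}\hat J=4\pi$. Since $\eb(n)=0$, we have $\cE[m]=\int_{B_\delta}(e(m)-e(n))$, that is,
\begin{align*}
\cE[m]=4\pi&+\int_{B_\delta}\Big(2w_0'^2\big(\varrho(m)-\varrho(n)\big)+V(m)-V(n)\Big)\\
&+8\delta^3\int_{B_\delta}\varrho(m)\,w_0'\,\operatorname{Re}\frac{\bar\partial\zeta}z+8\delta^6\int_{B_\delta}\varrho(m)\Big|\frac{\bar\partial\zeta}z\Big|^2 .
\end{align*}
The first integral is $O(\delta^4)$, because $|m-n|\le2\delta^3/|z|$. The last term is also $O(\delta^4)$. On $\supp\nabla\zeta$ we have $\varrho(m)w_0'=(1-h)/2+O(\delta)$. Moreover $\int|\bar\partial\zeta/z|\le C$, and $\int\bar\partial\zeta/z=-\pi$ by Cauchy's formula. Hence
\[
\cE[m]=4\pi-4\pi(1-h)\delta^3+O(\delta^4),
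\]
which is less than $4\pi$ for small $\delta$.

\textit{Step 2.} If $h\ge\frac14$, then $8\pi\sqrt h\ge4\pi$, so let $h\le\frac14$. Take $m=M(\mu x,2\pi y/\ell)$ for $0\le y\le\ell$, and $m=n$ elsewhere. Then $|Q[m]|=1$, and the integral of $\rho^2$ over the strip is $2\ell/\mu$. Since $\arcsin\mu\le\pi\mu/2$, we have $\sigma\ge2\mu-\pi h\mu$. Therefore
\[
\cE[m]\le\frac\ell\mu\Big(2\mu^2+\frac{4\pi^2}{\ell^2}+h^2\Big)-\sigma\ell\le\frac{4\pi^2}{\mu\ell}+\ell\Big(\pi h\mu+\frac{h^2}\mu\Big).
\]
Optimizing in $\ell$ gives $I\le4\pi\sqrt h\,\sqrt{\pi+h/\mu^2}<8\pi\sqrt h$.

Finally, $L=4\pi$. By Lemma \ref{Llow}, $2K\ge\frac{128}5\sqrt h>8\pi\sqrt h$ if $h\le\frac14$, and $2K\ge\frac{64}5>4\pi$ if $h\ge\frac14$.
\end{proof}

\subsection{Direct method}

We recall the concentration theorem for Jacobians; see \cite[Appendix E]{BCL} and \cite{Lio}. Let $m^k\rightharpoonup m$ in $H^1(B;\Sp)$ on a disc $B\subset\R^2$, and let $\frac12|\nabla m^k|^2$ converge weakly to a measure $\Lambda$. Then, along a subsequence,
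\begin{equation}\label{BCL}
J(m^k)\rightharpoonup J(m)+4\pi\sum_id_i\delta_{z_i}\quad\text{in }B,\qquad 4\pi|d_i|\le\Lambda(\{z_i\}),
\end{equation}
with finitely many points $z_i$ and integers $d_i$.

\begin{prop}\label{Pex}
The infimum $I$ is attained, and every minimizer has $|Q|=1$.
\end{prop}

\begin{proof}
The second claim follows from $I<2K$ and Lemma \ref{Llow}. For the first, let $m^k$ be a minimizing sequence. By Lemma \ref{Llow} we may assume that $Q[m^k]$ is a fixed nonzero integer. Fix $D$ and a smooth $\omega$ as in Lemma \ref{Ldeg}, and put $j_k=\omega(m^k)J(m^k)$. By \eqref{grad},
\begin{equation}\label{jk}
|j_k|\le C\eb(m^k).
\end{equation}

\textit{Step 1.} We locate the degree. By Fubini's theorem we can translate $m^k$ so that its traces on the lines of the grid $\Z^2$ are locally $H^1$, and the integral of $\eb(m^k)$ over all these lines is bounded independently of $k$.

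Let $0<\eta\le1$. Call a square of the grid \emph{good} if the integrals of $\eb(m^k)$ over the square and over each of its edges are at most $\eta$, and \emph{bad} otherwise. On an edge of a good square, $m^k$ has a bounded $C^{1/2}$ norm by \eqref{grad}. If it met $\overline D$ there, the integral of $U(m^k)$ over the edge would be at least a constant $c>0$ independent of $\eta$. So for small $\eta$ the trace avoids $\overline D$, and the integral of $j_k$ over the square is an integer by Lemma \ref{Ldeg}. By \eqref{jk} this integer is zero if $\eta$ is small. We fix such an $\eta$.

The number of bad squares is bounded. Along a subsequence they form finitely many groups of fixed shape whose mutual distances tend to infinity, and the integral of $j_k$ over each group converges. The limits add up to $Q[m^k]\ne0$, so one of them is a number $d\ne0$. After an integer translation, the corresponding group is a fixed set $\Sigma$ and all other bad squares go to infinity.

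Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(\R^2)$ equals $1$ on $B_1$ and $\Sigma\subset B_R$. On each good square we may subtract a constant from $\zeta_R$ without changing the integral of $\zeta_Rj_k$. Thus \eqref{jk} gives
\begin{equation}\label{loc}
\limsup_{k\to\infty}\Big|\int_{\R^2}\zeta_R\,j_k-d\Big|\le\frac CR .
\end{equation}

\textit{Step 2.} We pass to the limit. By \eqref{grad}, a subsequence converges to some $m$, weakly in $H^1_{\rm loc}$ and almost everywhere. By \eqref{fac} and lower semicontinuity, $\cE[m]\le I$.

Since $\frac12|\nabla m^k|^2\le\eb(m^k)+|\nabla m^k|$, and the last term is bounded in $L^2_{\rm loc}$, every atom of $\Lambda$ has mass at most $I<4\pi$. So \eqref{BCL} shows that $J(m^k)\to J(m)$ in distributions.

The $2$-form $(\omega-\frac1{4\pi})\,dA$ on $\Sp$ has integral zero, so it equals $d\alpha$ for a smooth $1$-form $\alpha$. Hence $j_k-\frac1{4\pi}J(m^k)$ is the curl of $(m^k)^*\alpha$, and $(m^k)^*\alpha\rightharpoonup m^*\alpha$ in $L^2_{\rm loc}$. It follows that $j_k\to\omega(m)J(m)$ in distributions. Inserting this into \eqref{loc} and letting $R\to\infty$, we obtain $Q[m]=d\ne0$. Thus $m$ is a minimizer.
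\end{proof}

\subsection{Stability and the Euler--Lagrange equation}

\begin{prop}\label{Pst}
Every minimizer $m$ has the stability property of Theorem \ref{TA}. It is a smooth solution of \eqref{EL}, and each of its derivatives is bounded on $\R^2$.
\end{prop}

\begin{proof}
Let $m'$ be as in Theorem \ref{TA}. The normalizations of $m+t(m'-m)$, $0\le t\le1$, form a continuous path in $H^1_{\rm loc}$ which is constant outside a bounded set. By \eqref{deg} the degree is continuous along this path, so $Q[m']=Q[m]$. Consequently
\[
\int_{\R^2}\big(e(m')-e(m)\big)=\cE[m']-\cE[m]\ge0 .
\]
Taking $m'=(m+t\phi)/|m+t\phi|$ with $\phi\in C_c^\infty(\R^2;\R^3)$ shows that $m$ is a weak solution of \eqref{EL}. Its regularity is proved in Section \ref{Sreg}.
\end{proof}

\section{Shape analysis}\label{S3}

From now on $m$ is a minimizer, and $g(y)=\int_\R\eb(m)(x,y)\,dx$.

\subsection{Presence of the wall}

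\begin{prop}\label{Pwall}
The map $m$ satisfies \eqref{D1}. For large $|y|$ the function $m_3(\cdot,y)$ has exactly one zero $X(y)$, and
\begin{equation}\label{unif}
\sup_{x\in\R}|m(x,y)-n(x-X(y))|\to0\qquad\text{as }|y|\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $|z_k|\to\infty$. By Proposition \ref{Pst}, a subsequence of $m(\cdot+z_k)$ converges in $C^1_{\rm loc}$. The limit has $\eb\equiv0$, since $\cE[m]<\infty$. By Lemma \ref{Lfac} it is $a_+$, $a_-$ or a translate of $n$. If $m_3(z_k)=0$, it must be $n$ itself. As $n_3'(0)<0$, there is $R$ such that
\begin{equation}\label{down}
\partial_xm_3(z)<0\qquad\text{whenever }m_3(z)=0\text{ and }|z|\ge R .
\end{equation}
Thus $m_3$ has at most one zero on any horizontal segment outside $B_R$.

In particular $m_3(x,0)$ has a constant sign for large positive $x$, and also for large negative $x$. For $z_k=(x_k,0)$ with $x_k\to\pm\infty$, the limit above is therefore a constant $b_\pm\in\{a_+,a_-\}$, determined by that sign. Hence $m(x,y)\to b_\pm$ as $x\to\pm\infty$, locally uniformly in $y$.

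Suppose that $b_+=b_-$. Then $\partial_x\Psi(m_3)$ contributes nothing on each horizontal line, and Lemma \ref{Llow} gives $I=\int e(m)\ge L$. This contradicts Lemmas \ref{LupC} and \ref{LupF}. So $b_+\ne b_-$, and $m_3$ vanishes on every horizontal line. For $|y|\ge R$, \eqref{down} shows that the zero is unique and that $m_3$ changes from positive to negative there. Hence $b_\pm=a_\pm$.

To prove \eqref{unif}, take $z_k=(x_k,y_k)$ with $|y_k|\to\infty$ and pass to a subsequence. If $x_k-X(y_k)$ is bounded, we use that the translates of $m$ by $(X(y_k),y_k)$ converge to $n$. If $x_k-X(y_k)\to\pm\infty$, the limit of $m(\cdot+z_k)$ satisfies $\pm m_3\le0$ on the whole $x$-axis, so it equals $a_\pm$. In all cases $m(z_k)-n(x_k-X(y_k))\to0$.
\end{proof}

\subsection{Exponential decay}

The following estimate is proved in Section \ref{S1d}.

\begin{lem}\label{L1d}
There are $\delta,C>0$ with the following property. If $u\in H^1_{\rm loc}(\R;\Sp)$, $u_3(0)=0$ and $\|u-n\|_{L^\infty}\le\delta$, then
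\[
\|u-n\|_{H^1(\R)}^2\le C\int_\R\Big(\frac12|u'+v_1(u)\tau(u)|^2+U(u)\Big)dx .
\]
\end{lem}

\begin{prop}\label{Pexp}
The map $m$ satisfies \eqref{D2} and \eqref{D3}. Formula \eqref{deg} holds for every bounded function $\omega$ which is continuous on $\Sp\setminus\Gamma$.
\end{prop}

\begin{proof}
\textit{Step 1.} We treat $y\to+\infty$; the other end is identical. Fix a large $y_0$ with $g(y_0)<\infty$, and translate in $x$ so that $X(y_0)=0$. By \eqref{unif} and Lemma \ref{L1d}, the difference $d=m(\cdot,y_0)-n$ satisfies
\begin{equation}\label{slice}
\|d\|_{H^1(\R)}^2\le Cg(y_0).
\end{equation}
Define $m'=m$ for $y\le y_0$, and
\[
m'=\frac{n+(y_0+1-y)_+\,d}{|n+(y_0+1-y)_+\,d|}\qquad\text{for }y\ge y_0 .
\]
For $y\ge y_0$ both $m$ and $m'$ stay close to $\Gamma$. Using \eqref{deg} with $\omega$ supported away from $\Gamma$, we get $Q[m']=Q[m]$.

In the strip $y_0\le y\le y_0+1$ we have $|m'-n|+|\nabla m'-\nabla n|\le C(|d|+|d'|)$. By Lemma \ref{Lfac}, $\eb(m')\le C(|d|^2+|d'|^2)$ there. Above the strip, $\eb(m')=0$. Minimality and \eqref{slice} now give
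\[
\int_{y_0}^\infty g\,dy\le Cg(y_0).
\]
This differential inequality holds for all large $y_0$, so $\int_y^\infty g\le Ce^{-cy}$.

\textit{Step 2.} The function $\eb(m)$ is nonnegative, bounded and Lipschitz, so $\eb(m)(z)^3\le C\int_{B_1(z)}\eb(m)$. Hence $\eb(m)\le Ce^{-c|y|}$ pointwise. Since $v_2=2\kappa m_2$ and $m_2^2\le2(s-m_1)$, \eqref{U} gives $|v_2\tau|^2\le CU$. By \eqref{fac},
\begin{equation}\label{dy}
|\partial_ym|^2\le C\eb(m)\le Ce^{-c|y|}.
\end{equation}
Thus $m(\cdot,y)$ converges uniformly and at an exponential rate as $y\to\pm\infty$. By \eqref{unif} the two limits are translates of $n$. This proves \eqref{D2}.

\textit{Step 3.} By \eqref{excess} and \eqref{epos},
\begin{equation}\label{line}
\int_\R\big(|\nabla m|^2+V(m)\big)dx\le C(1+g(y)).
\end{equation}
Together with the first inequality in \eqref{dy}, this gives $\int|J(m)|\le C\int(\sqrt g+g)\,dy$, which is finite by Step 1. On $m^{-1}(\Gamma)$ we have $m_2=0$, so $\nabla m_2=0$ and $J(m)=0$ almost everywhere there. Dominated convergence now extends \eqref{deg} as claimed. The choice $\omega=1$ and Proposition \ref{Pex} give \eqref{D3}.
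\end{proof}

\section{Energy of the chiral soliton}\label{S4}

\begin{prop}\label{Pen}
In case (C), $I\ge16\sqrt\lambda\,(1-\lambda)$.
\end{prop}

\begin{proof}
Set
\[
G(\theta)=\int_0^\theta\Big(\frac4\pi\sin t-1\Big)\sin t\,dt,\qquad \gamma=\frac{G}{s^2},\qquad H(m)=\lambda G(\theta)(\nu-\bi).
\]
Then $G(\pi-\theta)=-G(\theta)$ and $|G|\le1-|\cos\theta|\le s^2$. So $|\gamma|\le1$, and $H$ is Lipschitz on $\Sp$ and vanishes on $\Gamma$.

\textit{Step 1.} Consider a point where $m\notin\Gamma$. Let $b=(1-\lambda)\bi+\lambda\nu$ and $P=p-sb$. We have $v=\bi+2\kappa s(\nu-\bi)$, $\lambda G'=s(2\kappa s-\lambda)$ and $s\dv\nu=\nu\times q$. Hence, for any $\omega\in\R$,
\begin{align*}
\eb+\dv H(m)-\omega J
&=\frac12|P|^2-\omega\,P\times q+\frac12|q|^2+s(\lambda\gamma\nu-\omega b)\times q+\frac{s^2}2(1-|b|^2)\\
&\ge\frac{1-\omega^2}2|q|^2-s\,|\lambda\gamma\nu-\omega b|\,|q|+\frac{s^2}2(1-|b|^2).
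\end{align*}
Since $|b|<1$, the last line is nonnegative if
\[
|\lambda\gamma\nu-\omega b|^2=(1-\omega^2)(1-|b|^2),
\]
and this equation forces $|\omega|\le1$. Its roots are
\[
\omega_\pm=\lambda\gamma\,\nu\cdot b\pm\sqrt\Delta,\qquad \Delta=1-|b|^2-\lambda^2\gamma^2\big(1-(\nu\cdot b)^2\big).
\]
Here $1-|b|^2=2\lambda(1-\lambda)(1-\cos\varphi)$ and $1-(\nu\cdot b)^2\le2(1-\lambda)(1-\cos\varphi)$. Therefore $\Delta\ge4\lambda(1-\lambda)^2\sin^2\frac\varphi2$. As $\gamma$ is odd in $m_3$,
\begin{equation}\label{om}
\pm\int_{\Sp}\omega_\pm=\int_{\Sp}\sqrt\Delta\ge16\sqrt\lambda\,(1-\lambda).
\end{equation}
Put $\omega_\pm=0$ on $\Gamma$. On $m^{-1}(\Gamma)$ we have $\dv H(m)=0$ almost everywhere. Thus
\begin{equation}\label{cal}
\eb+\dv H(m)\ge\omega_\pm(m)J(m)\qquad\text{a.e. in }\R^2 .
\end{equation}

\textit{Step 2.} Integrate \eqref{cal} over $[-\ell,\ell]\times[y_-,y_+]$. By \eqref{D1}, the flux of $H(m)$ through the vertical sides tends to zero as $\ell\to\infty$. By \eqref{slice} and \eqref{line}, the flux through a horizontal side with $|y_\pm|$ large is at most
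\[
\lambda\int_\R s|m_2|\,dx\le C\sqrt{g(y_\pm)(1+g(y_\pm))}.
\]
Let $y_\pm\to\pm\infty$ along sequences on which $g\to0$. Proposition \ref{Pexp} gives $I\ge Q[m]\int\omega_\pm$ for both signs. Since $|Q[m]|=1$, the claim follows from \eqref{om}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TA} and \ref{TB}]
Minimizers exist by Proposition \ref{Pex}. By Propositions \ref{Pst}, \ref{Pwall} and \ref{Pexp}, each of them is a stable domain wall skyrmion. The transformation $m(x,y)\mapsto(m_1,-m_2,-m_3)(-x,y)$ preserves $\cE$ and reverses $Q$, so both degrees occur. The energy bounds are contained in Lemmas \ref{Llow}, \ref{LupC}, \ref{LupF} and Proposition \ref{Pen}.
\end{proof}

\section{Appendix}

\subsection{Regularity of $m$}\label{Sreg}

We use \cite[Theorem 1.1]{ST}. Let $1<r<2$, and let $u\in H^1(B_1;\R^3)$ be a weak solution of $-\Delta u=\Omega\cdot\nabla u+F$, with $\Omega\in L^2$ antisymmetric and $F\in L^r$. Then $u\in W^{2,r}_{\rm loc}$. If $\|\Omega\|_{L^2}$ is below a threshold depending only on $r$, then also
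\[
\|u\|_{W^{2,r}(B_{1/2})}\le C\big(\|F\|_{L^r(B_1)}+\|u\|_{L^1(B_1)}\big).
\]

Equation \eqref{EL} has this form, with $\Omega_{ij}=m_i\nabla m_j-m_j\nabla m_i$ and $|F|\le C(1+|\nabla m|)$. By \eqref{grad},
\[
\int_{B_\delta(z)}|\nabla m|^2\le4\int_{B_\delta(z)}\eb(m)+2\pi\delta^2 .
\]
Since $\eb(m)\in L^1(\R^2)$, the right side is small for small $\delta$, uniformly in $z$. We rescale and apply the estimate with $r=\frac32$. This bounds $\nabla m$ in $L^6(B_{\delta/2}(z))$, uniformly in $z$. The right side of \eqref{EL} is then bounded in $L^3$ on these balls. The Calder\'on--Zygmund and Schauder estimates give uniform bounds for derivatives of every order. \qed

\subsection{Proof of Lemma \ref{L1d}}\label{S1d}

Denote the integral in the lemma by $\mathcal G$, and assume that it is finite. Let
\[
Y=-v_1\tau=v_1\,(m_3m_\perp,\,-s^2),\qquad r=u'-Y(u),\qquad d=u-n .
\]
Then $n'=Y(n)$ and $\|r\|_{L^2}^2\le2\mathcal G$. Since $Y$ is Lipschitz,
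\begin{equation}\label{gron}
|d'|\le C|d|+|r| .
\end{equation}
It therefore suffices to bound $\|d\|_{L^2}$.

\textit{Step 1.} For small $\delta$ we have $U(u)\ge cu_2^2$ on $[-1,1]$. Also $|u_2'|\le|u_2|+|r|$. Hence $u_2(0)^2\le C\mathcal G$. Since $u_3(0)=0$ and $u_1(0)>0$, we have $|d(0)|^2\le2u_2(0)^2$. By \eqref{gron} and Gronwall's inequality,
\begin{equation}\label{core}
\sup_{[-\ell,\ell]}|d|^2\le C_\ell\,\mathcal G\qquad\text{for every }\ell>0 .
\end{equation}

\textit{Step 2.} Fix $\ell$ large and $\delta$ small, so that $u$ and $n$ lie in a small neighborhood of $a_+$ for $x\ge\ell$. We claim that a suitable component $\xi$ of $d$ satisfies, on this half-line,
\begin{equation}\label{tail}
\frac12\big(|\xi|^2\big)'\le-\frac\mu2|\xi|^2+\big(|r|+\sqrt{2U(u)}\big)|\xi|,\qquad |d|^2\le C\big(|\xi|^2+U(u)\big).
\end{equation}

In case (C), take $\xi=d_\perp$ and use $m_\perp$ as a coordinate near $a_+$. The first two components of $Y$ are $-m_\perp+(1+v_1m_3)m_\perp$. The factor $1+v_1m_3$ is Lipschitz and vanishes at $a_+$, so the second term has a small Lipschitz constant. This gives \eqref{tail}.

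In case (F), take $\xi=d_3$. We have $Y_3=Z(m_3)-s(h-s)_+$, where $Z(m_3)=-s(s-h)$ satisfies $Z'(-\mu)=-\mu$. The term $s(h-s)_+$ vanishes along $n$ and is at most $\sqrt{2U}$. This gives the first inequality in \eqref{tail}. The second holds because $(m_2,m_3)$ is a coordinate near $a_+$ and $hu_2^2\le2U(u)$.

Apply Young's inequality in \eqref{tail} and integrate. Together with \eqref{core}, this gives
\[
\int_\ell^\infty|d|^2\,dx\le C\big(|\xi(\ell)|^2+\mathcal G\big)\le C\mathcal G .
\]
The half-line $x\le-\ell$ is reduced to this one by the symmetry $u(x)\mapsto(u_1,-u_2,-u_3)(-x)$. \qed

\end{document}
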